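\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\lmax}{\lambda_{\max}}

\title{On an Elementary Proof of Bernstein's Inequality\\ with Effective Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Minsker's inequality, the version of the matrix Bernstein bound in which the effective rank of the variance takes the place of the dimension. Earlier proofs rest on Lieb's concavity theorem. The present one needs only the formula for the first derivative of the matrix exponential: it uses neither Lieb's theorem, nor the Golden--Thompson inequality, nor operator monotonicity. The exponent is unchanged, and the numerical factor is $2$, as in the recent refinement by Martinez-Taboada and Ramdas. The versions for rectangular matrices, martingales and Hilbert--Schmidt operators follow as well.

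\medskip\noindent
\emph{Keywords:} Bernstein's inequality, random matrix, effective rank, trace exponential.
\end{abstract}

\section{Introduction}

Error bounds in covariance estimation, matrix recovery and randomized linear algebra often come down to controlling the operator norm of a sum $S_n=X_1+\dots+X_n$ of independent, centered, self-adjoint random matrices. Ahlswede and Winter \cite{AW02} approached this problem through the function $\E\tr e^{\theta S_n}$, which they estimated by the Golden--Thompson inequality. Oliveira \cite{Oli10} refined their method and obtained the natural variance parameter $\|V\|$, where $V=\sum_i\E X_i^2$. Tropp \cite{Tro11,Tro12} brought in Lieb's concavity theorem \cite{Lie73} and recovered the exact exponent of the scalar Bernstein inequality.

These bounds carry the dimension as a factor. Following work of Hsu, Kakade and Zhang \cite{HKZ12}, Minsker \cite[Theorem 3.1]{Min17} replaced it by the effective rank $r(V)=\tr V/\|V\|$. He proved that if $\|X_i\|\le U$ and $\sigma^2\ge\|V\|$, then
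\begin{equation}\label{eq:minsker}
\prob{\|S_n\|>t}\le 14\,r(V)\exp\left[-\frac{t^2/2}{\sigma^2+Ut/3}\right]
\qquad\text{for } t\ge\tfrac16\big(U+\sqrt{U^2+36\sigma^2}\big).
\end{equation}
Tropp \cite[Chapter 7]{Tro15} shortened the argument. The simplest proof known to us is due to Martinez-Taboada and Ramdas \cite{MR26}, who also lowered the factor $14$ to $2$ and removed the restriction on $t$. All three proofs pass through the estimate
\begin{equation}\label{eq:core}
\E\tr e^{\theta S_n}\le\tr e^{(e^\theta-\theta-1)V}\qquad(\theta\ge0,\ U=1),
\end{equation}
and all three derive it from Lieb's theorem, the operator monotonicity of the logarithm and a semidefinite bound on $\E e^{\theta X_i}$. This is where the difficulty lies: Chapter 8 of \cite{Tro15} is devoted to proving Lieb's theorem.

The purpose of this note is to show that \eqref{eq:core} follows from a few lines of calculus. If $\|X\|\le1$, the functions $f(s)=\tr e^{H+sX}$ and $m(s)=\tr(X^2e^{H+sX})$ satisfy
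\[
f''\le m,\qquad m'\le m,
\]
and both relations are instances of one elementary bound on a first derivative. Integrating them gives the Bernstein estimate for a single summand, and the tangent line inequality for the trace exponential moves the variance back into the exponent.

Other routes around Lieb's theorem are known. Oliveira's method and the exchangeable pairs of Mackey et al.\ \cite{MJCFT14} give Bernstein inequalities with weaker constants in the exponent, so they do not yield \eqref{eq:minsker}. Bacry, Ga\"iffas and Muzy \cite{BGM14} obtain the sharp exponent, with the ambient dimension, for a class of continuous-time martingales by stochastic calculus. Closest in spirit to our argument is Tropp's paper \cite{Tro26}, which also replaces one summand at a time and controls the derivatives of $f$, but does so by means of Stahl's theorem (the former BMV conjecture).

Several of our ingredients are borrowed. The derivative bound is the infinitesimal case of the mean value trace inequality of Paulin, Mackey and Tropp \cite{Pau12,PMT13}. Controlling a Taylor remainder by a differential inequality is familiar from generalized self-concordance \cite{Bac10}. The passage from \eqref{eq:core} to the tail bound combines devices from \cite{Min17,Tro15,MR26}. What we have not seen before is the proof of \eqref{eq:core} through the majorant $m$ and the tangent line. Every step, borrowed or not, is proved below.

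Section \ref{sec:prelim} fixes the notation and computes the derivative. Section \ref{sec:main} proves the main theorem and its extensions, and Section \ref{sec:example} treats random vectors. The complete proof of \eqref{eq:minsker} consists of Fact \ref{fact:derivative} and the proof of Theorem \ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

We write $\|A\|$ for the operator norm, $A^*$ for the adjoint and $I$ for the identity. For self-adjoint matrices, $\lmax(A)$ is the largest eigenvalue, $A\preceq B$ means that $B-A$ is nonnegative definite, and a real function is applied to $A$ by applying it to the eigenvalues. The effective rank of a nonzero matrix $A\succeq0$ is
\[
r(A):=\frac{\tr A}{\|A\|}\ge1.
\]
Partial sums are denoted by $S_k:=X_1+\dots+X_k$, with $S_0:=0$. Finally, $\phi(\theta):=e^\theta-\theta-1$. Since $k!\ge2\cdot3^{k-2}$ for $k\ge2$,
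\begin{equation}\label{eq:phi}
\phi(\theta)\le\frac{\theta^2/2}{1-\theta/3},\qquad 0\le\theta<3.
\end{equation}

\subsection{Tools from linear algebra}

\begin{fact}\label{fact:derivative}
Let $H,X,Y\in\C^{d\times d}$ be self-adjoint, and put $A_s:=H+sX$ for $s\in\mathbb R$. Then
\begin{align}
\frac{d}{ds}\tr e^{A_s}&=\tr\big(Xe^{A_s}\big),\label{eq:first}\\
\frac{d}{ds}\tr\big(Ye^{A_s}\big)&\le\tfrac12\tr\big((X^2+Y^2)e^{A_s}\big),\label{eq:second}\\
\tr e^H+\tr\big(Xe^H\big)&\le\tr e^{H+X}.\label{eq:tangent}
\end{align}
\end{fact}

\begin{proof}
Integrating the derivative of $u\mapsto e^{uB}e^{(1-u)A}$ gives Duhamel's formula $e^B-e^A=\int_0^1e^{uB}(B-A)e^{(1-u)A}\,du$. Hence $\frac{d}{ds}e^{A_s}=\int_0^1e^{uA_s}Xe^{(1-u)A_s}\,du$. Fix $s$ and write all matrices in an orthonormal eigenbasis of $A_s$, with eigenvalues $\lambda_1,\dots,\lambda_d$. Then
\begin{equation}\label{eq:formula}
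\frac{d}{ds}\tr\big(Ye^{A_s}\big)=\sum_{j,k}w_{jk}X_{jk}\overline{Y_{jk}},
\qquad w_{jk}:=\int_0^1e^{u\lambda_j+(1-u)\lambda_k}\,du .
\end{equation}
The choice $Y=I$ gives \eqref{eq:first}. By convexity of the scalar exponential, $0<w_{jk}\le(e^{\lambda_j}+e^{\lambda_k})/2$. The real number \eqref{eq:formula} is therefore at most
\[
\sum_{j,k}\frac{e^{\lambda_j}+e^{\lambda_k}}{2}\cdot\frac{|X_{jk}|^2+|Y_{jk}|^2}{2}
=\frac12\sum_je^{\lambda_j}(X^2+Y^2)_{jj},
\]
which is \eqref{eq:second}. For $Y=X$ the sum in \eqref{eq:formula} is nonnegative. Thus $s\mapsto\tr e^{A_s}$ is convex and lies above its tangent at $0$. At $s=1$ this is \eqref{eq:tangent}.
\end{proof}

The second fact, a standard form of Peierls' inequality, is needed only for martingales.

\begin{fact}\label{fact:jensen}
If $p:\mathbb R\to\mathbb R$ is concave and $Z$ is a bounded random self-adjoint matrix, then $\E\tr p(Z)\le\tr p(\E Z)$.
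\end{fact}

\begin{proof}
Let $(v_j)$ be an orthonormal eigenbasis of $\E Z$. Apply the scalar Jensen inequality to the spectral decomposition of $Z$ and then to the expectation. This gives $\E\,v_j^*p(Z)v_j\le\E\,p(v_j^*Zv_j)\le p(v_j^*(\E Z)v_j)$. Now sum over $j$.
\end{proof}

\section{Main results}\label{sec:main}

We start with independent self-adjoint summands.

\begin{theorem}\label{th:main}
Let $X_1,\dots,X_n\in\C^{d\times d}$ be independent self-adjoint random matrices with $\E X_i=0$ and $\|X_i\|\le U$ almost surely. Suppose that $V:=\sum_{i=1}^n\E X_i^2$ is nonzero, and let $\sigma^2\ge\|V\|$. Then, for every $t>0$,
\begin{equation}\label{eq:main}
\prob{\Big\|\sum_{i=1}^nX_i\Big\|>t}\le2\,r(V)\exp\left[-\frac{t^2/2}{\sigma^2+Ut/3}\right].
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:main} contains \eqref{eq:minsker}. The factor $2$ and the full range of $t$ were first obtained in \cite{MR26}. In the excluded case $V=0$, all the summands vanish almost surely.
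\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Dividing $X_i$, $\sigma$ and $t$ by $U$, we may assume that $U=1$. We first treat a single summand.

\begin{lemma}\label{lem:step}
Let $H$ be a fixed self-adjoint matrix, and let $X$ be a random self-adjoint matrix with $\E X=0$ and $\|X\|\le1$ almost surely. Then, for $\theta\ge0$,
\[
\E\tr e^{H+\theta X}\le\tr e^{H+\phi(\theta)\E X^2}.
\]
\end{lemma}

\begin{proof}
Fix a value of $X$, and set $f(s):=\tr e^{H+sX}$ and $m(s):=\tr(X^2e^{H+sX})$. By \eqref{eq:first}, $f'(s)=\tr(Xe^{H+sX})$. Apply \eqref{eq:second} with $Y=X$ and then with $Y=X^2$. Since $X^4\preceq X^2$ and $e^{H+sX}\succeq0$, we get
\[
f''(s)\le m(s),\qquad m'(s)\le\tfrac12\tr\big((X^2+X^4)e^{H+sX}\big)\le m(s).
\]
Thus $e^{-s}m(s)$ is nonincreasing, and $f''(s)\le e^sm(0)$ for $s\ge0$. Integrating twice,
\[
\tr e^{H+\theta X}\le\tr e^H+\theta\tr\big(Xe^H\big)+\phi(\theta)\tr\big(X^2e^H\big).
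\]
Take expectations, and use \eqref{eq:tangent} with $\phi(\theta)\E X^2$ in place of $X$:
\[
\E\tr e^{H+\theta X}\le\tr e^H+\tr\big(\phi(\theta)(\E X^2)e^H\big)\le\tr e^{H+\phi(\theta)\E X^2}.\qedhere
\]
\end{proof}

Let $\theta>0$ and $T_k:=\E\tr\exp\big(\theta S_k+\phi(\theta)\sum_{i>k}\E X_i^2\big)$. The lemma, applied to $X_k$ conditionally on $X_1,\dots,X_{k-1}$, gives $T_k\le T_{k-1}$. Hence $T_n\le T_0$. The same applies to the matrices $-X_i$, so
\[
\E\tr e^{\pm\theta S_n}\le\tr e^{\phi(\theta)V}.
\]

To finish, we subtract the identity as in \cite{Min17}, use the hyperbolic cosine as in \cite{MR26}, and bound a convex function by its chord as in \cite{Tro15}. The matrix $\cosh(\theta S_n)-I$ is nonnegative definite and has $\cosh(\theta\|S_n\|)-1$ as an eigenvalue. Also, $e^{\phi(\theta)\lambda}-1\le\frac{\lambda}{\|V\|}(e^{\phi(\theta)\|V\|}-1)$ for $0\le\lambda\le\|V\|$. Therefore
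\begin{equation}\label{eq:chord}
\E\cosh(\theta\|S_n\|)-1\le\E\tr\big(\cosh(\theta S_n)-I\big)
\le\tr\big(e^{\phi(\theta)V}-I\big)\le r(V)\big(e^{\phi(\theta)\|V\|}-1\big).
\end{equation}
Since $r(V)\ge1$, $\|V\|\le\sigma^2$ and $e^x\le2\cosh x$, it follows that
\begin{equation}\label{eq:mgf}
\E e^{\theta\|S_n\|}\le2\,r(V)\,e^{\phi(\theta)\sigma^2}.
\end{equation}
By \eqref{eq:phi}, the choice
\begin{equation}\label{eq:theta}
\theta:=\frac{t}{\sigma^2+t/3}<3\qquad\text{gives}\qquad\phi(\theta)\sigma^2\le\frac{\theta t}{2}.
\end{equation}
Markov's inequality now yields $\prob{\|S_n\|>t}\le2\,r(V)e^{-\theta t/2}$, which is \eqref{eq:main}.
\end{proof}

\begin{remark}
The statement of Lemma \ref{lem:step} is a known consequence of Lieb's theorem \cite{Tro12}. The reason it has a short proof is that the majorant $m$, unlike $f''$, is again of the form $\tr(Ye^{H+sX})$ with $Y$ fixed. Consequently, no formula for a second or higher derivative of the matrix exponential is needed.
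\end{remark}

Rectangular matrices are handled by the usual dilation
$\mathcal H(A):=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$,
which is self-adjoint and satisfies $\mathcal H(A)^2=\operatorname{diag}(AA^*,A^*A)$ and $\|\mathcal H(A)\|=\|A\|$. The next statement implies Corollaries 3.1 and 3.2 of \cite{Min17}.

\begin{corollary}\label{cor:rect}
Let $X_1,\dots,X_n\in\C^{d_1\times d_2}$ be independent, with $\E X_i=0$ and $\|X_i\|\le U$ almost surely. Suppose that $V_1:=\sum_i\E X_iX_i^*$ and $V_2:=\sum_i\E X_i^*X_i$ are nonzero and have norm at most $\sigma^2$. Put $\tilde d:=\max(r(V_1),r(V_2))$ and $L:=\log(4\tilde d)$. Then, for $t>0$,
\[
\prob{\|S_n\|>t}\le4\tilde d\exp\left[-\frac{t^2/2}{\sigma^2+Ut/3}\right],
\qquad
\E\|S_n\|\le\sigma\sqrt{2L}+\frac{UL}{3}.
\]
\end{corollary}

\begin{proof}
The matrix $\sum_i\E\mathcal H(X_i)^2=\operatorname{diag}(V_1,V_2)$ has norm at most $\sigma^2$ and effective rank at most $2\tilde d$. Theorem \ref{th:main} therefore gives the tail bound. For the expectation, let $U=1$. Jensen's inequality, \eqref{eq:mgf} and \eqref{eq:phi} give
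\[
\E\|S_n\|\le\frac L\theta+\frac{\sigma^2/2}{1/\theta-1/3},\qquad0<\theta<3.
\]
Choose $1/\theta=1/3+\sigma/\sqrt{2L}$.
\end{proof}

\subsection{Sums of martingale differences}

Lemma \ref{lem:step} also replaces Lieb's theorem in the martingale inequality \cite[Theorem 3.2]{Min17}, which is stated there with the factor $50$; see \cite{MR26} for a variant. Let $\E_i$ denote conditional expectation given the $i$-th $\sigma$-algebra of a filtration. We use Minsker's functions
\[
p(x):=\min(-x,1),\qquad g(x):=e^x-1+p(x).
\]
The function $p$ is concave. The function $g$ equals $\phi$ on $[-1,\infty)$ and $e^x$ elsewhere, so it is nonnegative.

\begin{theorem}\label{th:martingale}
Let $X_1,\dots,X_n\in\C^{d\times d}$ be self-adjoint martingale differences with $\|X_i\|\le U$ almost surely, and put $W_k:=\sum_{i\le k}\E_{i-1}X_i^2$. Then, for $\sigma>0$ and $t\ge\frac16\big(U+\sqrt{U^2+36\sigma^2}\big)$,
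\[
\prob{\|S_n\|>t,\ \lmax(W_n)\le\sigma^2}\le36\,\tr p\left(-\frac tU\,\frac{\E W_n}{\sigma^2}\right)\exp\left[-\frac{t^2/2}{\sigma^2+Ut/3}\right].
\]
\end{theorem}

\begin{proof}
Apart from the use of Lemma \ref{lem:step} and the choice of $\theta$, the argument is Minsker's. Rescale so that $U=1$, take $\theta$ from \eqref{eq:theta}, and put $a:=\theta t/2$. The condition on $t$ says that $a\ge1/2$.

Let $Z_k:=\theta S_k-\phi(\theta)W_k$. The matrix $H=\theta S_{k-1}-\phi(\theta)W_k$ is known at time $k-1$, so the lemma applies conditionally and gives $\E_{k-1}\tr e^{Z_k}\le\tr e^{Z_{k-1}}$. Hence $\E\tr(e^{Z_n}-I)\le0$. By Fact \ref{fact:jensen},
\[
\E\tr g(Z_n)\le\E\tr p(Z_n)\le\tr p\big(-\phi(\theta)\E W_n\big)\le\tfrac32\tr p\big(-t\,\E W_n/\sigma^2\big).
\]
The last step uses $\phi(\theta)\le3t/(2\sigma^2)$, which follows from \eqref{eq:theta}, and $\min(3x/2,1)\le\frac32\min(x,1)$.

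If $\lmax(S_n)>t$ and $\lmax(W_n)\le\sigma^2$, then $\lmax(Z_n)\ge\theta t-\phi(\theta)\sigma^2\ge a$, and so $\tr g(Z_n)\ge\phi(a)$. The function $e^{-a}\phi(a)=1-(1+a)e^{-a}$ increases on $[0,\infty)$ and exceeds $1/12$ at $a=1/2$. By Markov's inequality, the event just described has probability at most $18\,e^{-a}\tr p(-t\,\E W_n/\sigma^2)$. Adding the same bound for the sequence $(-X_i)$ proves the theorem.
\end{proof}

\subsection{Self-adjoint operators on a Hilbert space}

Both theorems remain true, with the same constants, for random self-adjoint Hilbert--Schmidt operators on a separable Hilbert space. We may assume that $V$, respectively $\E W_n$, has finite trace, since otherwise the bounds are infinite. Let $P_j$ be the projection onto the span of the first $j$ vectors of an orthonormal basis. Then
\[
\|P_jX_iP_j\|\le U,\qquad(P_jX_iP_j)^2\preceq P_jX_i^2P_j,\qquad\|P_jS_nP_j\|\uparrow\|S_n\|.
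\]

In the independent case, take $U=1$. The variance $V^{(j)}:=\sum_i\E(P_jX_iP_j)^2$ has its eigenvalues in $[0,\|V\|]$, and $\tr V^{(j)}\le\tr V$. The chord bound on $[0,\|V\|]$ thus gives $\tr(e^{\phi(\theta)V^{(j)}}-I)\le r(V)(e^{\phi(\theta)\|V\|}-1)$, as in \eqref{eq:chord}. Hence \eqref{eq:mgf} holds for $P_jS_nP_j$ with the same right-hand side. Monotone convergence gives \eqref{eq:mgf} for $S_n$, and \eqref{eq:main} follows.

In the martingale case, keep the original filtration and set $W_n^{(j)}:=\sum_i\E_{i-1}(P_jX_iP_j)^2\preceq P_jW_nP_j$. Then $\lmax(W_n^{(j)})\le\lmax(W_n)$. By the min--max principle, each eigenvalue of $\E W_n^{(j)}$ is at most the corresponding eigenvalue of $\E W_n$. Theorem \ref{th:martingale}, applied to the matrices $P_jX_iP_j$, therefore bounds $\prob{\|P_jS_nP_j\|>t,\ \lmax(W_n)\le\sigma^2}$ by the desired quantity. As $j\to\infty$, these events increase to $\{\|S_n\|>t,\ \lmax(W_n)\le\sigma^2\}$.

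\section{Example: sums of random vectors}\label{sec:example}

We close by recovering \cite[Corollary 4.1]{Min17}, with the factor $4$ in place of $28$. Here $\|\cdot\|_2$ is the Euclidean norm.

\begin{corollary}
Let $Y_1,\dots,Y_n\in\C^d$ be independent and centered, with $\|Y_i\|_2\le U$ almost surely and $\sigma^2:=\sum_i\E\|Y_i\|_2^2>0$. Then, for every $t>0$,
\[
\prob{\Big\|\sum_{i=1}^nY_i\Big\|_2>t}\le4\exp\left[-\frac{t^2/2}{\sigma^2+Ut/3}\right].
\]
\end{corollary}

\begin{proof}
View $Y_i$ as a $d\times1$ matrix. Then $\sum_i\E\mathcal H(Y_i)^2=\operatorname{diag}(\sum_i\E Y_iY_i^*,\sigma^2)$ has norm $\sigma^2$ and trace $2\sigma^2$, so its effective rank is $2$. Apply Theorem \ref{th:main} to the matrices $\mathcal H(Y_i)$.
\end{proof}

\end{document}
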